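\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\p}{{\rm p}}
\newcommand{\ess}{{\rm ess}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Ground state criteria for lattice Schr\"odinger operators]{A short proof of the ground state criteria for lattice Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the sharp criteria for the absence and existence of a zero energy ground state of a Schr\"odinger operator on $\Z^{d}$, due to M.~Jex and F.~\v{S}tampach [\emph{J.~Spectr.\ Theory} \textbf{15} (2025)]. Agmon's comparison principle is replaced by an inequality at a single lattice site, and all orders of the logarithmic corrections come from one Taylor expansion. The criteria are obtained in full generality.
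\end{abstract}

\maketitle

\section{Introduction}

When the lowest energy of a quantum system reaches the edge of the essential spectrum, the ground state may survive or cease to be square summable. The outcome is decided by the tail of the potential. We study this alternative for the operator
\[
H_{V}=-\Delta+V, \qquad (\Delta\psi)_{n}:=\sum_{|m-n|=1}(\psi_{m}-\psi_{n}),
\]
in $\ell^{2}(\Z^{d})$, where $d\in\N$ and the potential $V:\Z^{d}\to\R$ may be unbounded.

For operators on $\R^{3}$, the borderline tail $3/(4|x|^{2})$ appears in the absence result of Benguria and Yarur~\cite{BY} and in the existence result of Gridnev and Garcia~\cite{GG}. Hundertmark, Jex, and Lange~\cite{HJL} found the borderline in every dimension, with logarithmic corrections of all orders, and their method was later extended to moments of the ground state~\cite{Jex}. The lattice case was settled by Jex and \v{S}tampach~\cite{JS}. Threshold eigenvalues which need not be ground states behave differently, see~\cite{GL}.

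To state the two main theorems of~\cite{JS}, we put $\log_{0}x:=x$ and $\log_{k+1}x:=\log(\log_{k}x)$ for large $x$. The first one is the \textbf{absence} condition.

\begin{thm}\label{thm:A}
Suppose that, for some $s\in\N_{0}$,
\begin{equation}\label{eq:absence}
V_{n}\leq \frac{d(4-d)}{4|n|^{2}}+\frac{1}{|n|^{2}}\sum_{j=1}^{s}\prod_{k=1}^{j}\frac{1}{\log_{k}|n|}
\end{equation}
outside a finite subset of $\Z^{d}$. Then $0\notin\sigma_{\p}(H_{V})$ or $0\neq\inf\sigma(H_{V})$.
\end{thm}

The \textbf{existence} condition concerns critical operators, that is, non-negative operators which lose their non-negativity when any non-zero compact potential $W\geq0$ is subtracted; see Definition~\ref{def:crit}.

\begin{thm}\label{thm:E}
Suppose that $\inf\sigma(H_{V})=0$, that $H_{V}$ is critical at $0$, and that, for some $s\in\N_{0}$ and $\varepsilon>0$,
\begin{equation}\label{eq:existence}
V_{n}\geq\frac{d(4-d)}{4|n|^{2}}+\frac{1}{|n|^{2}}\sum_{j=1}^{s}\prod_{k=1}^{j}\frac{1}{\log_{k}|n|}+\frac{\varepsilon}{|n|^{2}}\prod_{k=1}^{s}\frac{1}{\log_{k}|n|}
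\end{equation}
outside a finite subset of $\Z^{d}$. Then $0\in\sigma_{\p}(H_{V})$.
\end{thm}

In~\cite{JS} it is also assumed that $\inf\sigma_{\ess}(H_{V})=0$, which we do not use.

The purpose of this paper is to simplify the proofs. The argument in~\cite{JS}, which is the only earlier proof known to us, has three main ingredients. They are a discrete version of Agmon's comparison principle~\cite{Agmon}, proved by energy estimates with cut-off functions; an inductive expansion of ratios of iterated logarithms at neighbouring sites; and the ergodic theory of positivity preserving semigroups. We need none of them. Our main tool is the observation that, if $u\leq v$ and $u_{n}=v_{n}$, then $(H_{V}u)_{n}\geq(H_{V}v)_{n}$.

The obstacle to using this observation on an infinite lattice is that the supremum of a quotient of two functions need not be attained. We avoid it by working only with numerators that are positive at finitely many sites. For Theorem~\ref{thm:A}, we subtract a small multiple of $|n|^{1-d/2}$ from the comparison function. For Theorem~\ref{thm:E}, we take eigenvectors of finite matrices and scale them so that they touch the comparison function from below. In both cases the point of contact is forced into a fixed ball, and the theorem follows by a pointwise limit. In particular, the existence proof requires no positivity of eigenvectors, no information on the essential spectrum, and no norm convergence of the eigenvectors. The required inequalities follow from Taylor's formula. Since our comparison functions carry one logarithm more than~\eqref{eq:absence} and~\eqref{eq:existence}, the signs of the error terms play no role.

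The individual devices have a history. The logarithmic comparison functions, and the plan of bounding a ground state by them and approximating it by states of negative energy, are taken from~\cite{HJL,JS}. Maximizing a quotient and subtracting a small multiple of a larger function are the classical generalized maximum principle and the Phragm\'en--Lindel\"of argument~\cite[Chap.~2]{PW}; see~\cite{BP} for graphs and~\cite{LLM} for inverse square potentials in the continuum. The first claim of Theorem~\ref{thm:existence} below can also be deduced from criticality theory, according to which the generalized ground state of a critical operator has minimal growth at infinity~\cite{KPP,Fischer,DKP}. Exhaustion by finite sets is standard in that theory. Taylor expansions of test functions are likewise a standard tool for Markov chains with asymptotically zero drift~\cite{MAI}. No result of these works is used in the proofs.

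\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains two elementary lemmas and the Taylor expansion. In Section~\ref{sec:main} we prove Theorems~\ref{thm:A} and~\ref{thm:E}, together with their general forms~\cite[Thms.~15 and~20]{JS} and their counterparts at the upper edge~\cite[Thms.~16 and~22]{JS}. Statement numbers refer to the arXiv version of~\cite{JS}.

\subsection{Notation}
\begin{itemize}
\item $\N=\{1,2,\dots\}$ and $\N_{0}=\N\cup\{0\}$. Empty sums equal $0$ and empty products equal $1$.
\item $|n|$ is the Euclidean norm and $B_{R}:=\{n\in\Z^{d}\mid |n|<R\}$.
\item Quotients, moduli, and inequalities of functions on $\Z^{d}$ are understood pointwise.
\item $\sigma$, $\sigma_{\p}$, and $\sigma_{\ess}$ stand for the spectrum, the set of eigenvalues, and the essential spectrum.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete Schr\"odinger operators}
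As $\Delta$ is bounded, $H_{V}$ is self-adjoint on $\Dom V=\{\psi\in\ell^{2}(\Z^{d})\mid V\psi\in\ell^{2}(\Z^{d})\}$. We also write $H_{V}u:=-\Delta u+Vu$ for an arbitrary function $u$ on $\Z^{d}$.

\begin{lem}\label{lem:touch}
If $u,v:\Z^{d}\to\R$ satisfy $u\leq v$ and $u_{n}=v_{n}$ at a site $n$, then $(H_{V}u)_{n}\geq(H_{V}v)_{n}$.
\end{lem}

\begin{proof}
The difference of the two sides is $\sum_{|m-n|=1}(v_{m}-u_{m})\geq0$.
\end{proof}

\subsection{Positivity of the ground state}
We include the textbook variational argument.

\begin{lem}\label{lem:pos}
If $0=\inf\sigma(H_{V})\in\sigma_{\p}(H_{V})$, then $H_{V}\phi=0$ for some strictly positive $\phi\in\ell^{2}(\Z^{d})$.
\end{lem}

\begin{proof}
Take $0\neq\psi\in\ker H_{V}$ and put $\phi:=|\psi|\in\Dom V$. The quadratic form
\[
\langle\psi,H_{V}\psi\rangle=\frac12\sum_{n}\sum_{|m-n|=1}|\psi_{m}-\psi_{n}|^{2}+\sum_{n}V_{n}|\psi_{n}|^{2}
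\]
does not increase when $\psi$ is replaced by $\phi$. Hence $\|H_{V}^{1/2}\phi\|^{2}\leq0$, and so $H_{V}\phi=0$. If $\phi_{n}=0$, this equation shows that $\phi$ vanishes at all neighbours of $n$. By iteration $\phi=0$, which is false.
\end{proof}

\subsection{An expansion and inequalities}
Throughout this subsection, $t:=\log|n|$.

\begin{prop}\label{prop:taylor}
Let $h$ be a smooth real function on a half-line $(t_{0},\infty)$ such that $h'$, $h''$, and $h'''$ are bounded. If $f_{n}=|n|^{-d/2}\ee^{-h(t)/2}$ for large $|n|$, then
\begin{equation}\label{eq:taylor}
|n|^{2}\,\frac{(\Delta f)_{n}}{f_{n}}=\frac{d(4-d)}{4}+h'(t)+\frac{h'(t)^{2}}{4}-\frac{h''(t)}{2}+O\!\left(\frac{1}{|n|}\right), \quad |n|\to\infty.
\end{equation}
\end{prop}

\begin{proof}
We have $f_{n}=\ee^{L(n)}$, where $L(x):=\lambda(\log|x|)$ for large $x\in\R^{d}$ and $\lambda(t):=-(td+h(t))/2$. The partial derivatives of $L$ of order $i=1,2,3$ are $O(|x|^{-i})$. If $\delta_{j}$ is the $j$-th unit vector, Taylor's formula gives
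\[
\frac{f_{n\pm\delta_{j}}}{f_{n}}=\exp\left(\pm\partial_{j}L+\tfrac12\partial_{j}^{2}L+O(|n|^{-3})\right)=1\pm\partial_{j}L+\tfrac12\left(\partial_{j}^{2}L+(\partial_{j}L)^{2}\right)+O(|n|^{-3}),
\]
with the derivatives taken at $n$. Summing over both signs and all $j$, and using $\partial_{j}L=\lambda'x_{j}/|x|^{2}$, we get
\[
|n|^{2}\,\frac{(\Delta f)_{n}}{f_{n}}=\lambda''+(d-2)\lambda'+(\lambda')^{2}+O(|n|^{-1}).
\]
It remains to insert $\lambda'=-(d+h')/2$.
\end{proof}

For $s\in\N_{0}$ and $a\geq0$, consider the functions
\[
b^{s}_{n}(a):=|n|^{-d/2}\left(\prod_{k=1}^{s}\log_{k}^{-1/2}|n|\right)\log_{s}^{-a/2}|n|, \qquad b^{s}:=b^{s}(0), \qquad g_{n}:=|n|^{1-d/2}.
\]
We set $g_{0}:=1$, and $b^{s}_{n}(a):=1$ at the finitely many sites where one of $\log_{0}|n|,\dots,\log_{s}|n|$ is undefined or not positive. Thus all these functions are strictly positive and equal $1$ at the origin. Comparison with a radial integral and the substitution $y=\log_{s}r$ show that $\sum_{n}b^{s}_{n}(a)^{2}$ converges exactly when $\int_{1}^{\infty}y^{-1-a}\,\dd y$ does. Therefore
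\begin{equation}\label{eq:l2}
b^{s}(a)\in\ell^{2}(\Z^{d})\quad\Longleftrightarrow\quad a>0.
\end{equation}
Let $Q^{s}_{n}(\varepsilon)$ denote the right-hand side of~\eqref{eq:existence}, so that $Q^{s}_{n}(0)$ is the right-hand side of~\eqref{eq:absence}.

\begin{cor}\label{cor:ineq}
Let $s\in\N_{0}$, $a\geq0$, and $\varepsilon>0$. Outside a finite set, we have
\begin{equation}\label{eq:sandwich}
Q^{s}(0)<\frac{\Delta b^{s+1}(a)}{b^{s+1}(a)}<Q^{s}(\varepsilon)
\end{equation}
and
\begin{equation}\label{eq:barrier}
\frac{\Delta g}{g}<\frac{\Delta b^{s}}{b^{s}}.
\end{equation}
\end{cor}

\begin{proof}
Put $p_{j}(t):=(\log_{j}t)'=\prod_{k=1}^{j}1/\log_{k}|n|$ for $j\in\N_{0}$. Then
\[
|n|^{2}Q^{s}_{n}(\varepsilon)=\frac{d(4-d)}{4}+p_{1}+\dots+p_{s}+\varepsilon p_{s}.
\]
For $j\geq1$, we have $p_{j}=O(1/t)$ and $p_{j}'=-p_{j}(p_{1}+\dots+p_{j})$. Hence $p_{j}'=O(t^{-2})$ and $p_{j}''=O(t^{-3})$.

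The function $b^{s+1}(a)$ corresponds in Proposition~\ref{prop:taylor} to $h=\sum_{j=1}^{s}\log_{j}t+(1+a)\log_{s+1}t$. So~\eqref{eq:taylor} reads
\[
|n|^{2}\,\frac{(\Delta b^{s+1}(a))_{n}}{b^{s+1}_{n}(a)}=|n|^{2}Q^{s}_{n}(0)+(1+a)p_{s+1}+O(t^{-2}).
\]
Since $t^{-2}=o(p_{s+1})$ and $p_{s+1}=o(p_{s})$, this proves~\eqref{eq:sandwich}.

The functions $g$ and $b^{s}$ correspond to $h=-2t$ and $h=\sum_{j=1}^{s}\log_{j}t$. By~\eqref{eq:taylor}, the two sides of~\eqref{eq:barrier}, multiplied by $|n|^{2}$, tend to $d(4-d)/4-1$ and $d(4-d)/4$, respectively.
\end{proof}

\section{The absence and existence conditions}\label{sec:main}

\subsection{The absence condition}
The next statement is~\cite[Thm.~15]{JS}, where the quotient in~\eqref{eq:gen_absence} is written out explicitly.

\begin{thm}\label{thm:absence}
Suppose that, for some $s\in\N_{0}$,
\begin{equation}\label{eq:gen_absence}
V\leq\frac{\Delta b^{s}}{b^{s}}
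\end{equation}
outside a finite set. Then $0\notin\sigma_{\p}(H_{V})$ or $0\neq\inf\sigma(H_{V})$. In particular, Theorem~\ref{thm:A} holds.
\end{thm}

\begin{proof}
Assume the contrary and take $\phi$ from Lemma~\ref{lem:pos}. Write $b:=b^{s}$ and fix $N\in\N$ such that~\eqref{eq:barrier} and~\eqref{eq:gen_absence} hold outside $B_{N}$. For $0<\eta<1$, put
\[
u:=b-\eta g.
\]
This function is positive at the origin, and it is negative outside a finite set because $b_{n}/g_{n}\to0$ as $|n|\to\infty$. Hence $u/\phi$ attains its maximum $c>0$ at some site $n$. Lemma~\ref{lem:touch} with $v=c\phi$ gives $(H_{V}u)_{n}\geq0$.

If $n\notin B_{N}$, then~\eqref{eq:barrier}, \eqref{eq:gen_absence}, and $u_{n}>0$ imply
\[
(\Delta u)_{n}=(\Delta b)_{n}-\eta(\Delta g)_{n}>\frac{(\Delta b)_{n}}{b_{n}}\,u_{n}\geq V_{n}u_{n},
\]
that is, $(H_{V}u)_{n}<0$. Therefore $n\in B_{N}$, and so $c\leq C:=\max_{B_{N}}b/\phi$. Thus $b-\eta g\leq C\phi$ on $\Z^{d}$, with $C$ independent of $\eta$. Letting $\eta\to0$, we obtain $0<b\leq C\phi\in\ell^{2}(\Z^{d})$, which contradicts~\eqref{eq:l2}.

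Finally, by~\eqref{eq:sandwich} with $a=0$, condition~\eqref{eq:absence} implies~\eqref{eq:gen_absence} with $s+1$ in place of $s$.
\end{proof}

\subsection{The existence condition}
We use the notion of criticality from~\cite[Def.~18]{JS}.

\begin{defn}\label{def:crit}
An operator $H_{V}$ with $\inf\sigma(H_{V})=0$ is \emph{critical at $0$} if $\inf\sigma(H_{V}-W)<0$ for every non-zero compact multiplication operator $W\geq0$. An operator $H_{V}$ with $\sup\sigma(H_{V})=4d$ is \emph{critical at $4d$ from above} if $\sup\sigma(H_{V}+W)>4d$ for every such $W$.
\end{defn}

By~\eqref{eq:l2}, one may take $w=b^{s}(2\varepsilon)$ in the following theorem, for any $s\in\N_{0}$ and $\varepsilon>0$. This choice gives~\cite[Thm.~20]{JS}.

\begin{thm}\label{thm:existence}
Let $\inf\sigma(H_{V})=0$ and let $H_{V}$ be critical at $0$. Suppose that, for some strictly positive $w\in\ell^{2}(\Z^{d})$,
\begin{equation}\label{eq:gen_existence}
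V\geq\frac{\Delta w}{w}
\end{equation}
outside a finite set. Then $0\in\sigma_{\p}(H_{V})$. In particular, Theorem~\ref{thm:E} holds.
\end{thm}

\begin{proof}
Fix $N\in\N$ such that $H_{V}w\geq0$ outside $B_{N}$. Let $P$ be the multiplication by the indicator function of the origin.

\emph{Step~1: Eigenvectors of finite matrices.}
Let $k\in\N$. By criticality, $\langle\psi,(H_{V}-P/k)\psi\rangle<0$ for some $\psi\in\Dom V$. The truncations of $\psi$ to large balls converge to $\psi$ in the graph norm of $V$, so we may assume that $\psi$ is supported in a ball $B_{R_{k}}$ with $R_{k}\geq k$. The compression of $H_{V}-P/k$ to $\ell^{2}(B_{R_{k}})$ is then a real symmetric matrix with an eigenvalue $E_{k}<0$. Moreover, $E_{k}\geq-1/k$ since $H_{V}\geq0$. A corresponding real eigenvector $\phi^{k}$, extended by zero to $\Z^{d}$, satisfies
\begin{equation}\label{eq:finite}
H_{V}\phi^{k}=E_{k}\phi^{k}+\frac{1}{k}P\phi^{k} \quad\text{in } B_{R_{k}}.
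\end{equation}

\emph{Step~2: The point of contact.}
Let $n(k)\in B_{R_{k}}$ be a site at which $|\phi^{k}|/w$ is maximal. After multiplying $\phi^{k}$ by a real constant, we have
\[
|\phi^{k}|\leq w \quad\text{on }\Z^{d} \qquad\text{and}\qquad \phi^{k}_{n(k)}=w_{n(k)}.
\]
If $n(k)\notin B_{N}$, then $n(k)\neq0$, and Lemma~\ref{lem:touch} with~\eqref{eq:finite} yields
\[
0\leq(H_{V}w)_{n(k)}\leq(H_{V}\phi^{k})_{n(k)}=E_{k}w_{n(k)}<0.
\]
Hence $n(k)\in B_{N}$ for all $k$.

\emph{Step~3: The limit.}
By a diagonal argument, there is a subsequence along which $n(k)$ is a fixed site and $\phi^{k}$ converges pointwise to a function $\phi$. At that site $\phi$ equals $w$, so $\phi\neq0$. Also $|\phi|\leq w$, so $\phi\in\ell^{2}(\Z^{d})$. At any given site, equation~\eqref{eq:finite} holds for all large $k$ and involves only $2d+1$ values of $\phi^{k}$. Since $E_{k}\to0$, we get $H_{V}\phi=0$ on $\Z^{d}$. In particular, $V\phi=\Delta\phi\in\ell^{2}(\Z^{d})$. Thus $\phi\in\Dom V$ and $0\in\sigma_{\p}(H_{V})$.

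Finally, by~\eqref{eq:sandwich}, condition~\eqref{eq:existence} implies~\eqref{eq:gen_existence} with $w=b^{s+1}(1)$, which is square summable by~\eqref{eq:l2}.
\end{proof}

The criteria at the upper edge of $\sigma(-\Delta)=[0,4d]$ follow by the same symmetry as in~\cite{JS}.

\begin{cor}
If $-V$ satisfies~\eqref{eq:absence} or~\eqref{eq:gen_absence} outside a finite set, then $4d\notin\sigma_{\p}(H_{V})$ or $4d\neq\sup\sigma(H_{V})$. If $\sup\sigma(H_{V})=4d$, $H_{V}$ is critical at $4d$ from above, and $-V$ satisfies~\eqref{eq:existence} or~\eqref{eq:gen_existence} outside a finite set, then $4d\in\sigma_{\p}(H_{V})$.
\end{cor}

\begin{proof}
The unitary involution $(U\psi)_{n}:=(-1)^{n_{1}+\dots+n_{d}}\psi_{n}$ commutes with all potentials, and $UH_{V}U=4d-H_{-V}$. Apply Theorems~\ref{thm:absence} and~\ref{thm:existence} to $H_{-V}$.
\end{proof}

\end{document}
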